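\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{transform}[lemma]{Transform}
\newtheorem{opp}{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\mathop{\rm polylog}}

\title{A Simple Static Data Structure for \\ Halfplane Proximity Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Given $n$ points in convex position in the plane, a halfplane proximity
  query asks for the point nearest to, or farthest from, a query point among
  those in a query halfplane. Aronov et al.\ answered such queries in
  $O(\log n)$ time with $O(n\log^3 n)$ space, by making a dynamic tree
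  representation of Voronoi diagrams persistent. We give a short, elementary
  proof of their theorem with the smaller space bound $O(n\log\log n)$.
  It uses no dynamic trees, amortization or persistence. It rests on one
  observation: if the points are cut into $t$ consecutive blocks, then
  a search tree of $t-2$ Delaunay triangles narrows any query down to two blocks,
  however large the blocks are.

  The space drops to $O(n)$ if small integers may be packed into words, and
  the structure can be built in $O(n\log n)$ expected time. The same
  observation gives $O(\log n)$-time point location in the Voronoi diagram of
  points inserted in convex order, with $O(\log\log n)$ amortized pointer
  changes per insertion.
\end{abstract}

\section{Introduction}

To simplify a polygonal chain, one replaces subchains by segments, and must
repeatedly find the vertex of a subchain that lies farthest from a proposed
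segment. Daescu, Mi, Shin and Wolff~\cite{DMSW06} reduced this task to the
farthest-point case of the following problem.

\begin{problem}[Halfplane Proximity Queries]
  Store the vertices $p_1,\dots,p_n$ of a convex polygon so that, for any point
  $q$ and directed line $\ell$, one can quickly find a vertex nearest to $q$
  (or farthest from $q$) among the vertices on the left of~$\ell$.
\end{problem}

Their solution takes $O(\log^2 n)$ time per query with $O(n\log n)$ space and
preprocessing, and they asked whether the query time can be lowered to
$O(\log n)$ at the same cost. Aronov, Bose, Demaine, Gudmundsson, Iacono,
Langerman and Smid~\cite{ABD+18} reached $O(\log n)$ query time, first with
$O(n^{1+\eps})$ space and preprocessing and then, as their main result, with
$O(n\log^3 n)$ space and polynomial preprocessing. The proof of the main result
inserts the points one at a time. A potential function bounds the changes to
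the Voronoi tree; augmented link-cut trees, called grappa trees, keep it
searchable; persistence gives access to every prefix of the points; and a final
recursion passes from prefixes to intervals.

Later work improved parts of this argument. Pettie~\cite{Pet10} gave a simpler
bound on the changes, using forbidden 0-1 matrices, and Allen et
al.~\cite{ABIL17} showed how to find the changes quickly, which yields
$O(n\polylog n)$ preprocessing. Both leave the dynamic trees and the
persistence in place. Iacono and Nekrich~\cite{IN25} obtained a partially
persistent nearest-neighbor structure for arbitrary planar point sets, with
$O(\log n)$ query time and $O(n\log^{1+\eps}n)$ space, from planar separators
and a new form of fractional cascading. Combined with the final recursion
of~\cite{ABD+18}, it solves the nearest-point case in $O(n\log^{2+\eps}n)$ space.

In this paper we prove the theorem of Aronov et al.\ directly, with
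$O(n\log\log n)$ space (Corollary~\ref{cor:main}). The points left of $\ell$
form an interval. It is cheap to cover every interval by preprocessed blocks,
but too slow to search all the blocks of a cover. We show that a small tree,
which we call a \emph{sieve}, selects two blocks that are enough to search.
Its size depends only on the number of blocks, so with about $n^{1/3}$ blocks
we can afford a separate sieve for every interval of blocks. The whole proof
consists of Lemmas~\ref{lem:fork} and~\ref{lem:balanced},
Theorem~\ref{thm:sieve} and Transform~\ref{tr:interval}. Its space and query
bounds use only two textbook facts: Delaunay triangulations exist, and a line
can be intersected with a convex polygon by binary search.

Two refinements are not needed for the main result. Packing reduces the space
to $O(n)$ words (Corollary~\ref{cor:linear}). Sampling reduces the preprocessing
time to $O(n\log n)$ in expectation (Theorem~\ref{thm:fast}), which answers the
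question of Daescu et al.\ if the construction may be randomized.

\paragraph{Incremental Voronoi diagrams.}
Aronov et al.\ also deduced that, when points are appended in order along a
convex polygon, $O(\log n)$-time Voronoi point location can be maintained with
$O(\log n)$ amortized pointer changes per point. Sieves achieve this with
$O(\log\log n)$ changes (Corollary~\ref{cor:incremental}). Our representation,
unlike theirs, is implicit: it reports whose cell contains a query point, but
does not store the tree of Voronoi edges. We therefore do not reprove their
combinatorial bound on the changes to that tree, and Pettie's matching lower
bound~\cite{Pet10} does not apply to us.

\paragraph{Related ideas.}
The closest precedent for sieves that we know is the compact Voronoi diagram of
McAllister, Kirkpatrick and Snoeyink~\cite{MKS96}. For $k$ disjoint convex sites
it has size $O(k)$, whatever the complexity of the sites, and it leaves two
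candidates for the nearest one. Searching a tree-shaped Voronoi diagram by
centroid decomposition is well known; see~\cite{CKLP16,GMWW18,BKS26}.
Lemma~\ref{lem:fork} is a form of the test used in such searches, including the
oracle of~\cite{ABD+18}. Cutting the polygon into blocks and recursing follows
the first structure of~\cite{ABD+18}. The new step is to store, for an interval
of blocks, only the Delaunay triangles that touch three different blocks,
instead of a Voronoi diagram of all its points.

\section{Discarding Two Arcs: Forks}

Let $S=\{p_1,\dots,p_n\}$ be the vertices of a convex polygon in
counterclockwise order; we call them \emph{sites}. We identify each subset
$X\subseteq S$ with the convex polygon that it spans. A \emph{run} of $X$ is a
set of cyclically consecutive vertices of~$X$. Three vertices of $X$ cut its
boundary into three \emph{arcs}, each of which includes its two endpoints.
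We work on the real RAM, and $\log x$ stands for $\max\{1,\log_2 x\}$.

To treat both kinds of query at once, put $\sigma=1$ for nearest-point queries
and $\sigma=-1$ for farthest-point queries, and let
\[
  d_q(p)=\sigma\,|p-q|^2 .
\]
A site of $X$ that minimizes $d_q$ over $X$ is a \emph{best} site of $X$
for~$q$. Ties are allowed, any best site is a correct answer, and cocircular
sites need no special treatment.

Three sites of $X$ form a \emph{Delaunay triangle} of $X$ if they are all best
in $X$ for their circumcenter. Equivalently, under the lifting
$p\mapsto(p,\sigma|p|^2)$, they lie on a common face of the lower convex hull of
the lifted set. Triangulating these faces arbitrarily gives a triangulation of
the polygon $X$ by Delaunay triangles. It can be computed in $O(|X|)$ time from
the cyclic order~\cite{AGSS89}; we use this bound only for construction times.

A \emph{fork} of $X$ is a record holding the three vertices of a Delaunay
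triangle of $X$ and the two neighbors of each on the polygon~$X$.

\begin{lemma}\label{lem:fork}
  Given a fork of $X$ and a point $q$, we can select in $O(1)$ time one of the
  three arcs of its triangle that contains a best site of $X$ for~$q$.
\end{lemma}

\begin{proof}
  Let $abc$ be the triangle and $o$ its circumcenter. The function
  $L=d_q-d_o$ is affine, because the quadratic terms cancel. Name the vertices
  so that $L(a)\le L(b)$ and $L(a)\le L(c)$, and let
  \[
    H=\{p\in X : L(p)<L(a)\}.
  \]
  Since $d_o(p)\ge d_o(a)$ for all $p\in X$, every site with $d_q(p)<d_q(a)$
  belongs to~$H$. So any arc that contains $H\cup\{a\}$ contains a best site.

  Test the two neighbors of $a$ for membership in~$H$. If neither belongs to
  $H$, then $H$ is empty, because the polygon lies in the cone spanned by its
  two edges at~$a$; select either arc that ends at~$a$. Otherwise some neighbor
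  $a'$ belongs to~$H$. The set $H$ is cut from a convex polygon by a halfplane,
  so it is a run, and it avoids $a$, $b$ and~$c$. Hence it lies in the arc that
  contains the edge $aa'$; select that arc.
\end{proof}

\section{Sieves}

Now we arrange forks into a search tree. The tree is balanced with respect to
blocks of sites, rather than individual sites.

\begin{definition}
  Let $X\subseteq S$ be partitioned into $t$ nonempty runs, called
  \emph{blocks}. A \emph{sieve} for these blocks is a data structure that, given
  a point $q$, names at most two blocks whose union contains a best site of $X$
  for~$q$.
\end{definition}

Suppose that $t\ge3$. An edge of the polygon $X$ is a \emph{gap} if its
endpoints lie in different blocks, so there are exactly $t$ gaps. Fix one
gap~$e$. Call a triangle with vertices in $X$ \emph{balanced} if its arc
containing $e$ has fewer than $t/2$ gaps and its other two arcs have at most
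$t/2$ gaps each. Any two of the arcs then have fewer than $t$ gaps together, so
every arc has at least one.

\begin{lemma}\label{lem:balanced}
  If $t\ge3$, then $X$ has a balanced Delaunay triangle, and one can be found in
  $O(|X|)$ time.
\end{lemma}

\begin{proof}
  Walk through a Delaunay triangulation of $X$, starting at the triangle with
  side~$e$. The invariant is that the arc containing $e$ has fewer than $t/2$
  gaps; initially it has one. If the current triangle is not balanced, another
  of its arcs has more than $t/2$ gaps. That arc has more than one edge, so the
  side spanning it is a diagonal. Cross this diagonal into the next triangle.
  The arc containing $e$ is now the rest of the boundary, so the invariant
  holds. This arc grows at every step, so the walk ends. With prefix counts of
  the gaps, each step takes constant time.
\end{proof}

\begin{theorem}\label{thm:sieve}
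  Any $t$ blocks have a sieve with $O(t)$ space and $O(\log t)$ query time.
  If each block has at most $b$ sites, the sieve can be built in
  $O(tb\log t)$ time.
\end{theorem}

\begin{proof}
  If $t\le2$, the sieve is a leaf that names the blocks. Otherwise its root
  stores the fork of a balanced Delaunay triangle of~$X$. Let the three arcs
  have $g_1,g_2,g_3$ gaps, so that $1\le g_i\le t/2$ and $g_1+g_2+g_3=t$.
  The $i$th arc meets $t_i=g_i+1$ blocks. These blocks, taken whole, are runs of
  their union~$X_i$, and the $i$th child of the root is a sieve for them.

  A query applies Lemma~\ref{lem:fork} and descends to the child of the selected
  arc. The set $X_i$ of that child contains a best site of $X$, so every best
  site of $X_i$ is best in~$X$. Correctness follows by induction.

  For the costs, observe that
  \[
    0\le t_i-2\le\frac{t-2}{2}
    \qquad\text{and}\qquad
    \sum_{i=1}^3(t_i-2)=(t-2)-1 .
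  \]
  By the inequality, the depth is $O(\log t)$. By the equality and induction,
  there are exactly $t-2$ internal nodes. The equality also shows that
  $\sum_v(t_v-2)\le t-2$, where $v$ ranges over the internal nodes of any one
  depth and $t_v$ is the number of blocks at~$v$. As $t_v\le3(t_v-2)$,
  Lemma~\ref{lem:balanced} builds all these nodes in $O(tb)$ time.
\end{proof}

If every block is a single site, then the sieve and one final comparison find a
best site of~$X$. We call this special case a \emph{locator} for~$X$. For $m$
sites it has $O(m)$ space, $O(\log m)$ query time and $O(m\log m)$ construction
time.

\section{Transformations}

Here we turn sieves and locators into the promised data structures.
An \emph{interval} is a set $\{p_i,p_{i+1},\dots,p_j\}$ with $1\le i\le j\le n$.
The parameter $\delta$ below affects only constants and the construction time;
on a first reading, take $\delta=1/3$.

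\begin{transform}\label{tr:interval}
  Fix $0<\delta\le1/3$. From the sieves of Theorem~\ref{thm:sieve} we can
  construct a data structure that finds a best site for any query point in any
  query interval in $O(\log n)$ time, using $O(n\log\log n)$ space and
  $O(n^{1+2\delta}\log n)$ preprocessing time. The hidden constants are
  $O(1/\delta)$.
\end{transform}

\begin{proof}
  The structure is a tree whose nodes are intervals, with root~$S$. A node with
  $m<8$ sites is a leaf. A node with $m\ge8$ sites is cut as evenly as possible
  into $t=\lceil m^\delta\rceil$ intervals $B_1,\dots,B_t$, which are its blocks
  and also its children. The node stores
  \begin{itemize}
  \item a locator for each block $B_i$, and
  \item a sieve for each sequence of blocks $B_i,B_{i+1},\dots,B_j$ with
    $1\le i\le j\le t$.
  \end{itemize}
  This takes $O(m+t^3)=O(m)$ space and $O(t^2m\log m)$ time to build.

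  Since $2\le t\le m/3$, a child has at most
  $m/t+1\le\frac43\,m/t\le m/\sqrt t\le m^{1-\delta/2}$ sites. So a node of
  depth $k$ has at most $m_k=n^{(1-\delta/2)^k}$ sites. Hence the depth of the
  tree is $O(\delta^{-1}\log\log n)$ and, summing a geometric series over the
  depths that occur,
  \begin{equation}\label{eq:sum}
    \sum_k\log m_k=O(\delta^{-1}\log n).
  \end{equation}
  The nodes of one depth are disjoint, so those of depth $k$ use $O(n)$ space
  and $O(n^{1+2\delta}\log m_k)$ time in total. This gives the space and
  preprocessing bounds.

  To answer a query with point $q$ and interval $J$, start at the root. At a
  leaf, scan the sites that belong to~$J$. At an internal node, the blocks
  contained in $J$ are consecutive. If there are any, ask their sieve for at
  most two blocks, and ask the locators of those blocks for a best site. This
  finds a best site in the union of the blocks contained in~$J$. Then recurse
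  into each block that meets $J$ without being contained in it. Every site of
  $J$ is accounted for at some visited node, so the best of the sites found is
  a correct answer.

  Each block into which we recurse contains an endpoint of~$J$. Thus we visit at
  most two nodes of each depth $k$, and spend $O(\log m_k)$ time at each,
  including the searches for the relevant blocks and their sieve.
  By~\eqref{eq:sum}, the query takes $O(\delta^{-1}\log n)$ time.
\end{proof}

The sites on the left of a directed line form a run of $S$, possibly empty,
whose ends can be found by binary search in $O(\log n)$
time~\cite[Section~7.9]{ORo98}. A run is the union of at most two intervals.
Two queries to the structure of Transform~\ref{tr:interval} therefore give the
main result.

\begin{corollary}\label{cor:main}
  Halfplane nearest-point and farthest-point queries on $n$ points in convex
  position can be answered in $O(\log n)$ worst-case time using
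  $O(n\log\log n)$ space. For any fixed $\eps>0$, the structure can be built
  deterministically in $O(n^{1+\eps})$ time.
\end{corollary}

For the last claim take $\delta=\min\{\eps,1\}/3$. Thus one construction covers
both data structures of~\cite{ABD+18}. The remaining factor $\log\log n$
disappears under the standard device of storing local ranks in few bits, as
in~\cite{Cha88}.

\begin{corollary}\label{cor:linear}
  If integer words have $\Omega(\log n)$ bits and support constant-time shifts
  and masks, then the space in Corollary~\ref{cor:main} can be reduced to $O(n)$
  words.
\end{corollary}

\begin{proof}
  Store the coordinates once, in an array. Lay out the tree of
  Transform~\ref{tr:interval} in preorder. In a node with $m$ sites, give site
  indices relative to its first site, and addresses relative to its own
  address. The node then consists of $O(m)$ integers of $O(\log m)$ bits each.
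  Depth $k$ uses $O(n\log m_k)$ bits, and by~\eqref{eq:sum} the total is
  $O(n\log n)$ bits. A query keeps track of the two offsets as it descends, and
  reads any field in constant time.
\end{proof}

Finally we turn to insertions, using a variant of the logarithmic method of
Bentley and Saxe~\cite{BS80}. As in~\cite{ABD+18}, the cost of an insertion is
the number of changes made to the stored structure, and not the time spent
finding them.

\begin{corollary}\label{cor:incremental}
  Suppose that sites are appended one at a time, always remaining in convex
  position and counterclockwise order. An $O(n)$-space structure can report a
  site whose nearest-point (or farthest-point) Voronoi cell contains a query
  point in $O(\log n)$ worst-case time, with $O(\log\log n)$ amortized pointer
  changes per insertion.
\end{corollary}

\begin{proof}
  Let $b_0=1$, $b_1=2$, and $b_{k+1}=b_k^2$ for $k\ge1$. \emph{Level} $k$
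  consists of the sites $p_i$ with
  $b_{k+1}\lfloor n/b_{k+1}\rfloor<i\le b_k\lfloor n/b_k\rfloor$, cut into
  blocks of size~$b_k$. The levels partition the sites, and level $k$ has at
  most $b_k$ blocks. Store a locator for each block and a sieve for each
  nonempty level, in $O(n)$ space. A query uses one sieve and at most two
  locators per level, in total time $\sum_{b_k\le n}O(\log b_k)=O(\log n)$.

  Level $k$ changes only when $n$ becomes a multiple of~$b_k$. It is then either
  emptied or given one more block. In the second case we write one new locator
  and one new sieve, of total size $O(b_k)$. Discarding a structure is charged
  to its creation. So each of the $O(\log\log n)$ levels costs $O(1)$ amortized
  changes per insertion.
\end{proof}

\section{A Faster Construction}

The slow part of the preprocessing is that Lemma~\ref{lem:balanced} reads all of
$X$ to find one triangle. Clarkson's sampling method for linear
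programming~\cite{Cla95} avoids this. In this section we prove:

\begin{theorem}\label{thm:fast}
  With $\delta=1/12$, the structure of Transform~\ref{tr:interval} can be built
  in $O(n\log n)$ expected time. Its space and query bounds remain worst-case.
\end{theorem}

Fix a set $X$ partitioned into $t\ge3$ blocks, and a gap~$e$. Call
$Y\subseteq X$ \emph{full} if it meets every block. A full set inherits the $t$
blocks and the $t$ gaps, and a triangle with vertices in $Y$ is balanced in $Y$
exactly when it is balanced in~$X$. A site \emph{conflicts} with a circle if it
is strictly inside the circle for $\sigma=1$, or strictly outside for
$\sigma=-1$.

\begin{lemma}\label{lem:circle}
  All balanced Delaunay triangles of a full set $Y$ have the same circumcircle
  $\Gamma(Y)$. Moreover, if $Y\subseteq Z\subseteq X$, then
  $\Gamma(Y)=\Gamma(Z)$ in each of the following cases:
  \begin{enumerate}
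  \item[(a)] no site of $Z$ conflicts with $\Gamma(Y)$;
  \item[(b)] $Y$ contains the vertices of a balanced Delaunay triangle of~$Z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Two Delaunay triangles of $Y$ with different circumcircles come from different
  faces of the lower hull, so their interiors are disjoint. Each then has all
  its vertices on one arc of the other, and these two arcs cover the boundary
  of~$Y$. If both triangles were balanced, both arcs would have at most $t/2$
  gaps, and one of them, containing $e$, would have fewer. This is impossible.
  In cases (a) and (b), the sets $Y$ and $Z$ share a balanced Delaunay triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
  By~\eqref{eq:sum}, it suffices to build a node with $m$ sites in $O(m\log m)$
  expected time. Its locators are within this bound. Cut its blocks further into
  $O(\sqrt m)$ \emph{groups} of at most $\lceil\sqrt m\,\rceil$ consecutive
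  sites, and build a temporary locator for each group. The sieves of the node
  have $O(m^{3\delta})=O(m^{1/4})$ forks in all. So it is enough to find a
  balanced Delaunay triangle of a union $X$ of at least three blocks in
  $O(m^{3/4}\log m)$ expected time.

  Let $r=\lceil m^{1/4}\rceil$, and let $W$ initially hold one site from each
  block of~$X$. Repeat the following round.
  \begin{enumerate}
  \item Draw $r$ groups of $X$ independently and uniformly at random. Let $Y$ be
    their union with~$W$. Sort $Y$ by index and find a balanced Delaunay
    triangle of~$Y$ by Lemma~\ref{lem:balanced}.
  \item Query the locator of every group of $X$ with the center of $\Gamma(Y)$,
    to find the groups that contain a site conflicting with $\Gamma(Y)$.
  \item If there are none, return the triangle, which is a balanced Delaunay
    triangle of~$X$. Otherwise add all these groups to~$W$.
  \end{enumerate}

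  There are at most four rounds. To see this, fix the vertex set $T$ of a
  balanced Delaunay triangle of~$X$. If no site of $T$ conflicts with
  $\Gamma(Y)$, then Lemma~\ref{lem:circle} gives
  $\Gamma(Y)=\Gamma(Y\cup T)=\Gamma(X)$, and we stop. So every round but the
  last adds a conflicting site of $T$ to~$W$. That site is new, because no site
  of $Y\supseteq W$ conflicts with $\Gamma(Y)$.

  Next we bound the growth of $W$ by the usual symmetry argument~\cite{GW01}.
  Condition on $W$ at the start of a round, and imagine one more draw. Let $Z$
  be the union of $W$ and all $r+1$ draws. If the extra group has a site
  conflicting with $\Gamma(Y)$, then omitting this draw changes $\Gamma(Z)$.
  By Lemma~\ref{lem:circle}(b), at most three of the $r+1$ draws have the
  property that omitting them changes $\Gamma(Z)$. So a random group contains a
  conflicting site with probability at most $3/(r+1)$, and a round adds
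  $O(\sqrt m/r)=O(m^{1/4})$ groups to $W$ in expectation.

  Hence in every round the expected size of $Y$ is $O(m^{3/4})$. A round takes
  $O((|Y|+\sqrt m)\log m)$ time, and the theorem follows.
\end{proof}

\section{Open Problems}

Our fastest construction is randomized. The form of the question of Daescu et
al.\ that remains is the following.

\begin{opp}
  Can a structure with $O(\log n)$ query time be built deterministically in
  $O(n\log n)$ time?
\end{opp}

By the proof of Theorem~\ref{thm:fast}, it would suffice to find each balanced
Delaunay triangle deterministically in $O(m^{1-\gamma})$ time, for some
$\gamma>0$, after $O(m\log m)$ preprocessing. Also, our linear space bound
depends on packing, whereas Corollary~\ref{cor:main} needs only pointers and
search trees.

\begin{opp}
  Can halfplane proximity queries be answered in $O(\log n)$ time with $O(n)$
  space on a pointer machine?
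\end{opp}

\begin{thebibliography}{DMSW06}
\small
\setlength{\itemsep}{1pt}

\bibitem[ABD$^+$18]{ABD+18}
B.~Aronov, P.~Bose, E.~D. Demaine, J.~Gudmundsson, J.~Iacono, S.~Langerman, and
M.~Smid. Data structures for halfplane proximity queries and incremental Voronoi
diagrams. \emph{Algorithmica}, 80, 2018. Preliminary version in LATIN 2006;
arXiv:cs/0512091.

\bibitem[ABIL17]{ABIL17}
S.~R. Allen, L.~Barba, J.~Iacono, and S.~Langerman. Incremental Voronoi
diagrams. \emph{Discrete \& Computational Geometry}, 58, 2017. arXiv:1603.08485.

\bibitem[AGSS89]{AGSS89}
A.~Aggarwal, L.~J. Guibas, J.~Saxe, and P.~W. Shor. A linear-time algorithm for
computing the Voronoi diagram of a convex polygon. \emph{Discrete \&
Computational Geometry}, 4:591--604, 1989.

\bibitem[BKS26]{BKS26}
K.~Buchin, M.~J. Krallmann, and F.~Staals. Smallest enclosing disk queries using
farthest-point Voronoi diagrams. In \emph{Proc.\ ESA}, 2026. arXiv:2605.00743.

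\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I:
Static-to-dynamic transformation. \emph{Journal of Algorithms}, 1:301--358,
1980.

\bibitem[Cha88]{Cha88}
B.~Chazelle. A functional approach to data structures and its use in
multidimensional searching. \emph{SIAM Journal on Computing}, 17:427--462, 1988.

\bibitem[CKLP16]{CKLP16}
P.~Cheilaris, E.~Khramtcova, S.~Langerman, and E.~Papadopoulou. A randomized
incremental algorithm for the Hausdorff Voronoi diagram of non-crossing
clusters. \emph{Algorithmica}, 76, 2016. arXiv:1312.3904.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the
dimension is small. \emph{Journal of the ACM}, 42:488--499, 1995.

\bibitem[DMSW06]{DMSW06}
O.~Daescu, N.~Mi, C.-S. Shin, and A.~Wolff. Farthest-point queries with
geometric and combinatorial constraints. \emph{Computational Geometry},
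33:174--185, 2006.

\bibitem[GMWW18]{GMWW18}
P.~Gawrychowski, S.~Mozes, O.~Weimann, and C.~Wulff-Nilsen. Better tradeoffs for
exact distance oracles in planar graphs. In \emph{Proc.\ SODA}, 2018.
arXiv:1708.01386.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl. A simple sampling lemma: Analysis and applications in
geometric optimization. \emph{Discrete \& Computational Geometry}, 25:569--590,
2001.

\bibitem[IN25]{IN25}
J.~Iacono and Y.~Nekrich. Incremental planar nearest neighbor queries with
optimal query time. In \emph{Proc.\ SoCG}, 2025. arXiv:2504.07366.

\bibitem[MKS96]{MKS96}
M.~McAllister, D.~Kirkpatrick, and J.~Snoeyink. A compact piecewise-linear
Voronoi diagram for convex sites in the plane. \emph{Discrete \& Computational
Geometry}, 15:73--105, 1996.

\bibitem[O'R98]{ORo98}
J.~O'Rourke. \emph{Computational Geometry in C}. Cambridge University Press,
second edition, 1998.

\bibitem[Pet10]{Pet10}
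S.~Pettie. Applications of forbidden 0-1 matrices to search tree and path
compression-based data structures. In \emph{Proc.\ SODA}, 2010.

\end{thebibliography}

\end{document}
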